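\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{bbm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Aw}{\underset{n\in[N]}{\A^{w}}}
\newcommand{\Ac}[1]{\underset{n\in[#1]}{\A}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
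\newtheorem{remark}[theorem]{Remark}

\title{Which Weights Give a Pointwise Ergodic Theorem Along $\Omega(n)$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega(n)$ count the prime factors of $n$ with multiplicity. Loyd and Mondal proved that double-logarithmic ergodic averages along $\Omega(n)$ converge almost everywhere, while logarithmic ones need not. We treat all non-increasing weights with unbounded partial sums $W(N)$. Two explicit conditions on $W$ decide whether the $L^1$ pointwise ergodic theorem holds for all, for some, or for none of the weights whose partial sums are comparable to $W$. For a weight from a Hardy field, it holds exactly when $W(N)\le(\log\log N)^{O(1)}$, and strong sweeping out occurs otherwise. It also holds for certain irregular weights whose partial sums outgrow every power of $\log N$. Finally, we show that the problem for a single irregular weight contains the weak type maximal inequality along an arbitrary subsequence.
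\end{abstract}

\maketitle

\section{Introduction}

Write $\Omega(n)$ for the number of prime factors of $n\in\N$, with multiplicity. Bergelson and Richter \cite{BR22} discovered that in a uniquely ergodic system, the orbit $(T^{\Omega(n)}x)$ of every point is equidistributed. The measurable analogue of their theorem is false: Loyd \cite{Loy23} showed that $\Omega(n)$ has the strong sweeping out property (see Section~\ref{ss:sso}), so that the Ces\`aro averages of $f(T^{\Omega(n)}x)$ may diverge almost everywhere for an indicator function $f$. Loyd and Mondal then restored convergence by changing the method of averaging.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{LM}}]\label{thm:LM}
If $(X,\mu,T)$ is ergodic and $f\in L^1(\mu)$, then
\[
\lim_{N\to\infty}\frac1{\log\log N}\sum_{n=2}^N\frac{f(T^{\Omega(n)}x)}{n\log n}=\int f\,d\mu
\]
almost everywhere. For logarithmic averages, $\Omega(n)$ has the strong sweeping out property.
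\end{theorem}

C\'espedes and Donoso \cite{CD} have since extended Loyd's theorem to number fields. Bergelson, Reilly, and Richter \cite[Theorem 1.2]{BRR} compare weighted averages of $a(\Omega(n))$ with weighted averages of $a(n)$, for bounded sequences $a$ and regular weights, and they extend the bounded case of Theorem~\ref{thm:LM} to other arithmetic functions. In this paper we ask which weights give a pointwise ergodic theorem along $\Omega(n)$, without assuming any regularity beyond monotonicity.

By a \emph{weight} we mean a non-increasing function $w:\N\to(0,\infty)$ whose partial sums $W(N)=\sum_{n\le N}w(n)$ tend to infinity. This is the class used in \cite{LM} to define inherently strong sweeping out sequences. We call $w$ \emph{good for $L^p$} if, in every measure-preserving system and for every $f\in L^p(\mu)$, the averages
\[
\frac1{W(N)}\sum_{n\le N}w(n)f(T^{\Omega(n)}x)
\]
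converge almost everywhere to the conditional expectation of $f$ on the invariant sets. We call $w$ \emph{strong sweeping out} if $\Omega(n)$ has that property for these averages. Two weights $w,w'$ are \emph{comparable} if $W(N)\asymp W'(N)$.

Let $[r]=\{1,\dots,r\}$. For $k,m,r\in\N$, put
\[
E_k=\floor{e^{e^k}},\qquad V(k)=W(E_k),\qquad \Delta_r(m)=\log\frac{V((m+1)r)}{V(mr)}.
\]
Our results are expressed through the following two conditions, of which the first implies the second:
\begin{gather}
\sup_{r\in\N}\ \sum_{m\in[r]}\min\{1,\Delta_r(m)\}<\infty;\tag{S}\label{S}\\
\text{there is an $A\in\N$ with }\ \#\{m\in[r]:\Delta_r(m)>A\}\le A\ \text{ for all } r\in\N.\tag{C}\label{C}
\end{gather}
In Section~\ref{sec:main}, we prove that they sort all orders of growth of $W$ into three types.

\begin{theorem}\label{thm:tri}
Let $w$ be any weight.
\begin{enumerate}
\item If \eqref{S} holds, then every weight comparable to $w$ is good for $L^1$.
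\item If \eqref{C} holds and \eqref{S} fails, then some weight comparable to $w$ is good for $L^1$, and another is strong sweeping out.
\item If \eqref{C} fails, then every weight comparable to $w$ is strong sweeping out.
\end{enumerate}
\end{theorem}

Under a mild monotonicity assumption, Condition \eqref{C} decides the behavior of $w$ itself.

\begin{theorem}\label{thm:di}
Let $w$ be a weight for which $w(n)\,n\log n$ is eventually monotone. If \eqref{C} holds, then $w$ is good for $L^1$. Otherwise, $w$ is strong sweeping out.
\end{theorem}

Double-logarithmic averages have $\Delta_r(m)\approx\log(1+1/m)$ and logarithmic averages have $\Delta_r(m)\approx r$, so Theorem~\ref{thm:di} contains both halves of Theorem~\ref{thm:LM}. It also locates the transition between them.

\begin{corollary}\label{cor:hardy}
Let $w$ be a weight given by a function in a Hardy field. If $W(N)\ll(\log\log N)^c$ for some $c$, then $w$ is good for $L^1$. Otherwise, $w$ is strong sweeping out. Moreover, all weights comparable to $w$ are good for $L^1$ if and only if $W(N)\ll(\log\log\log N)^c$ for some $c$.
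\end{corollary}

For bounded $f$, the convergence in the first assertion is essentially contained in \cite{BRR}. Once irregular weights are admitted, the threshold moves far beyond logarithmic averaging.

\begin{corollary}\label{cor:fast}
For each $\theta<1$, there is a weight that is good for $L^1$ and satisfies
\begin{equation}\label{eq:fast}
\log\log W(N)\ge(\log\log N)^\theta\quad\text{for all large }N.
\end{equation}
A weight that satisfies \eqref{eq:fast} for every $\theta<1$ is strong sweeping out.
\end{corollary}

The reason for the two conditions is that a typical integer near $E_k$ has $k+O(\sqrt k)$ prime factors. Hence the behavior of $V$ at scale $r$ affects the averages only while $k\le r^2$, which explains the range $m\in[r]$. Condition \eqref{C} is a version of the cone condition of Nagel and Stein \cite{NS84}, which Bellow, Jones, and Rosenblatt \cite{BJR90} used to characterize the convergent moving averages. Our maximal inequalities combine their ideas with a Calder\'on--Zygmund decomposition. The only arithmetic input is Selberg's estimate for $\sum z^{\Omega(n)}$.

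In case (2) of Theorem~\ref{thm:tri}, we do not give an explicit criterion for an individual irregular weight. In Section~\ref{sec:univ}, we show that such a criterion would have to decide the weak type maximal inequality along every subsequence of the integers. Given $u:\N\to[0,\infty)$, not identically zero, with partial sums $U(n)$, define for $\psi:\Z\to[0,\infty)$
\[
\cN_u\psi(x)=\sup_{n:\,U(n)>0}\frac1{U(n)}\sum_{i\le n}u(i)\psi(x+i).
\]

\begin{theorem}\label{thm:univ}
For every such $u$ there is a weight $w$ with the following property: for each $1\le p<\infty$, the weight $w$ is good for $L^p$ if and only if $\cN_u$ is of weak type $(p,p)$. If $U(n)\asymp n$ for large $n$, then $w$ can be chosen with $W(N)\asymp\log\log N$ for large $N$.
\end{theorem}

In particular, the dichotomy of Theorem~\ref{thm:di} is false for general weights. The next statement parallels the subsequences constructed by Bellow \cite{Bel89}.

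\begin{corollary}\label{cor:range}
Let $1\le p_0<\infty$. Among the weights with $W(N)\asymp\log\log N$, one is good for $L^p$ exactly when $p\ge p_0$, and another is good for $L^p$ exactly when $p>p_0$.
\end{corollary}

The sweeping out argument of Section~\ref{sec:sso} applies to other slowly growing sequences. For a Hardy field function $a$ with $a(x)\to\infty$ and $a(x)=o(x)$, and a Hardy field weight, Bergelson, Mondal, and Son \cite[Theorems 1.3 and 1.4]{BMS} prove pointwise convergence along $\floor{a(n)}$ when $W\le a^c$ for some $c$, and divergence when $W\ge\exp(a^c)$ for some $c>0$. The range in between is the subject of \cite[Problem 1.7]{BMS}. We show that convergence fails throughout it.

\begin{theorem}\label{thm:bms}
Let $a$ and $F$ belong to a common Hardy field, with $a(x)\to\infty$, and suppose that $w=F'$ is a weight. If $\log F(x)/\log a(x)\to\infty$, then $\floor{a(n)}$ has the strong sweeping out property for $w$-averages.
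\end{theorem}

\begin{remark}
Selberg's estimate also holds for the number $\omega(n)$ of distinct prime factors. All of our results on $\Omega(n)$ therefore hold for $\omega(n)$, with the same proofs.
\end{remark}

\section{Background and Notation}

\subsection{Measure-preserving systems}
A \emph{system} $(X,\mu,T)$ is a Lebesgue probability space with a measure-preserving map, not necessarily invertible. It is \emph{aperiodic} if its periodic points form a null set. Non-atomic ergodic systems are aperiodic.

Intervals are intervals of integers unless the context indicates otherwise, and $|I|$ is the cardinality of $I$. An operator $\M$ acting on functions on $\Z$ is of \emph{weak type $(p,p)$} if
\[
\#\{x\in\Z:\M\varphi(x)>\lambda\}\le C\lambda^{-p}\norm{\varphi}_p^p
\]
for all $\lambda>0$ and all finitely supported $\varphi\ge0$. For our operators this extends to every non-negative $\varphi\in\ell^p(\Z)$ by monotone convergence. We use the two standard transference principles.

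\begin{lemma}[\cite{Cal68,Saw66}]\label{lem:transfer}
Let $1\le p<\infty$, let $(\nu_N)$ be finitely supported probability measures on the non-negative integers, and write $\nu_Nf=\sum_y\nu_N(y)f\circ T^y$.
\begin{enumerate}
\item If $\sup_N\nu_N$ is of weak type $(p,p)$ for the shift on $\Z$, then the same inequality holds in every system.
\item If, in every system, $\sup_N|\nu_Nf|<\infty$ almost everywhere for each $f\in L^p(\mu)$, then $\sup_N\nu_N$ is of weak type $(p,p)$ on $\Z$.
\end{enumerate}
\end{lemma}

Part (1) is Calder\'on's principle. For part (2), Sawyer's theorem gives the weak type inequality in any one ergodic system. Applied to the dyadic odometer, it gives the inequality on all the factors $\Z/2^j\Z$ with a single constant, and hence on $\Z$.

\subsection{Weighted Averaging}
Following \cite{LM}, we write
\[
\Ac{N}a(n)=\frac1N\sum_{n\le N}a(n),\qquad \Aw a(n)=\frac1{W(N)}\sum_{n\le N}w(n)a(n).
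\]
For a weight $w$, partial summation gives
\begin{equation}\label{eq:abel}
\Aw a(n)=\frac{Nw(N)}{W(N)}\Ac{N}a(n)+\sum_{M<N}\frac{M(w(M)-w(M+1))}{W(N)}\Ac{M}a(n).
\end{equation}
This is a convex combination in which each fixed $M$ has a coefficient tending to zero. Thus both uniform bounds and limits pass from Ces\`aro averages to $w$-averages. Note also that $W(N)/N$ is non-increasing and at least $w(N)$.

Set $E_0=0$ and $V(0)=0$, and define
\[
B_k=(E_{k-1},E_k],\qquad v_k=V(k)-V(k-1)=\sum_{n\in B_k}w(n),\qquad C_r(m)=(mr,(m+1)r].
\]
We refer to $C_r(m)$, $m\in\Z$, as a \emph{cell}. Let $\kappa(n)$ be the index $k$ with $n\in B_k$, so that $\kappa(n)=\lceil\log\log n\rceil$ for $n\ge3$. We will use that $\kappa(2n)\le\kappa(n)+1$, that $E_k\le2^{-k}|B_{k+1}|$, and that $|B_{k+1}|/|B_k|$ exceeds $1$ and tends to infinity. Primed symbols such as $V'$ and $v'_k$ refer to a second weight $w'$.

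Conditions \eqref{S} and \eqref{C} make sense for any non-decreasing $V:\N\to(0,\infty)$.

\begin{lemma}\label{lem:inv}
Each of \eqref{S} and \eqref{C} is preserved when $V$ is replaced by a non-decreasing function $V'\asymp V$.
\end{lemma}

\begin{proof}
Suppose $|\log V-\log V'|\le c$. Then $|\Delta_r-\Delta_r'|\le2c$, which settles \eqref{C}. For \eqref{S}, cut $[r]$ into consecutive groups on each of which the sum of $\min\{1,\Delta'_r\}$ lies in $[2c+1,2c+2)$, followed by a remainder with a smaller sum. On each full group, telescoping gives $\sum\Delta_r\ge\sum\Delta_r'-2c\ge1$, and hence $\sum\min\{1,\Delta_r\}\ge1$. The number of full groups is therefore bounded independently of $r$.
\end{proof}

\subsection{The Strong Sweeping Out Property}\label{ss:sso}

\begin{defn}
A sequence $(a_n)$ of non-negative integers has the \emph{strong sweeping out property for $w$-averages} if, for every aperiodic system and every $\varepsilon>0$, some set $Y$ with $\mu(Y)<\varepsilon$ satisfies
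\[
\limsup_{N\to\infty}\Aw\one_Y(T^{a_n}x)=1\quad\text{and}\quad\liminf_{N\to\infty}\Aw\one_Y(T^{a_n}x)=0
\]
for almost every $x$.
\end{defn}

A category argument of del Junco and Rosenblatt reduces this to a finitary statement.

\begin{lemma}[{\cite[Theorem 1.3]{dJR79}}]\label{lem:djr}
Suppose that in every aperiodic system, for all $\varepsilon>0$ and $N_0\in\N$, there is a set $Y$ with $\mu(Y)<\varepsilon$ and
\[
\mu\Big\{x:\sup_{N\ge N_0}\Aw\one_Y(T^{a_n}x)\ge1-\varepsilon\Big\}\ge1-\varepsilon.
\]
Then $(a_n)$ has the strong sweeping out property for $w$-averages.
\end{lemma}

\section{Asymptotic Behavior of $\Omega(n)$}

\subsection{Classical Results}
We need only the upper bound contained in Selberg's asymptotic formula \cite{Sel54}; see also \cite[Chapter II.6]{Ten15}.

\begin{theorem}[Selberg]\label{thm:selberg}
Uniformly for $M\ge2$ and complex $z$ with $|z|\le3/2$,
\[
\Big|\sum_{n\le M}z^{\Omega(n)}\Big|\ll M(\log M)^{\operatorname{Re}z-1}.
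\]
\end{theorem}

\subsection{Distribution of $k$-almost primes}
Let $\pi_M(y)=\#\{n\le M:\Omega(n)=y\}$. For $k\in\N$ and $y\in\Z$, define
\[
K_k(y)=\frac1{\sqrt k}\exp\Big(-\frac{|y-k|}{3\sqrt k}\Big),\qquad K_k\varphi(x)=\sum_{y\in\Z}K_k(y)\varphi(x+y).
\]
These kernels satisfy, uniformly in $k$ and $y$,
\begin{equation}\label{eq:kernel}
\sum_{y\in\Z}K_k(y)\ll1,\qquad \sum_{k\ge1}K_k(y)\le\sum_{k\ge1}\frac1{\sqrt k}\exp\Big(-\frac{|y-k|}{6\sqrt k}\Big)\ll1.
\end{equation}
To see the last bound, note that the terms with $y/2\le k\le2y$ are dominated by a geometric series with bounded sum, and that all other terms have $|y-k|\ge k/2$.

\begin{lemma}\label{lem:local}
If $M,k\in\N$ satisfy $|\kappa(M)-k|\le1$, then for all $y\in\Z$,
\[
\frac{\pi_M(y)}M\ll K_k(y)\qquad\text{and}\qquad\frac{|\pi_M(y)-\pi_M(y-1)|}M\ll\frac{K_k(y)}{\sqrt k}.
\]
\end{lemma}

\begin{proof}
Let $P(z)=M^{-1}\sum_{n\le M}z^{\Omega(n)}$. By Theorem~\ref{thm:selberg}, $|P(z)|\ll e^{k(\operatorname{Re}z-1)}$ for $|z|\le3/2$; the case $M=1$ is trivial. Take $z=e^{s+i\theta}$ with $|\theta|\le\pi$, where $s=\pm1/(3\sqrt k)$ and $s(y-k)\ge0$. Then $|z|\le3/2$, and for an absolute $c>0$,
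\[
k(\operatorname{Re}z-1)\le ks-ck\theta^2+O(1),\qquad|1-z|\ll k^{-1/2}+|\theta|.
\]
The quantities to be estimated are the moduli of the coefficients of $z^y$ in $P(z)$ and $(1-z)P(z)$. Cauchy's formula bounds them by constant multiples of
\[
e^{-s(y-k)}\int_{-\pi}^\pi e^{-ck\theta^2}d\theta\quad\text{and}\quad e^{-s(y-k)}\int_{-\pi}^\pi(k^{-1/2}+|\theta|)e^{-ck\theta^2}d\theta,
\]
respectively. The two integrals are $O(k^{-1/2})$ and $O(k^{-1})$.
\end{proof}

Our first consequence is a Hardy--Ramanujan theorem that is uniform in the weight.

\begin{lemma}\label{lem:HR}
For $L\ge1$, let $D_L=\{n:|\Omega(n)-\kappa(n)|>L\sqrt{\kappa(n)}\}$. Then, with absolute implied constants,
\[
|D_L\cap B_k|\ll e^{-L/3}|B_k|\qquad\text{and}\qquad\Aw\one_{D_L}(n)\ll e^{-L/3}
\]
for all $k,N\in\N$ and all weights $w$.
\end{lemma}

\begin{proof}
Summing Lemma~\ref{lem:local} over $|y-k|>L\sqrt k$ gives $|D_L\cap B_k\cap[M]|\ll e^{-L/3}\min\{M,E_k\}$ whenever $k\le\kappa(M)$. The choice $M=E_k$ yields the first bound. Summing over $k\le\kappa(M)$ yields $|D_L\cap[M]|\ll e^{-L/3}M$, and Equation \eqref{eq:abel} gives the second.
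\end{proof}

The second consequence reduces pointwise convergence to an inequality for the operator
\[
\M_w\varphi(x)=\sup_{t\in\N}\frac1{V(t)}\sum_{k\le t}v_kK_k\varphi(x).
\]

\begin{prop}\label{prop:reduce}
Let $w$ be a weight and $1\le p<\infty$. If $\M_w$ is of weak type $(p,p)$, then $w$ is good for $L^p$.
\end{prop}

\begin{proof}
Monotonicity gives $w(n)\le2\sum_{n/2<m\le n}w(m)/m$. For $\varphi\ge0$, Lemma~\ref{lem:local} with $M=2m$ then shows that
\[
\sum_{n\le N}w(n)\varphi(x+\Omega(n))\le2\sum_{m\le N}\frac{w(m)}m\sum_{n\le2m}\varphi(x+\Omega(n))\ll\sum_{m\le N}w(m)K_{\kappa(m)}\varphi(x).
\]
Let $t=\kappa(N)$. After division by $W(N)$, the right side is
\[
\frac1{W(N)}\Big(\sum_{k<t}v_kK_k\varphi(x)+\big(W(N)-V(t-1)\big)K_t\varphi(x)\Big).
\]
This is a monotone function of $W(N)\in[V(t-1),V(t)]$, constant if $t=1$. It is therefore at most $\M_w\varphi(x)$. By Lemma~\ref{lem:transfer}(1), the $w$-averages along $\Omega(n)$ satisfy a weak type $(p,p)$ maximal inequality in every system.

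It remains to check convergence on a dense subspace of $L^p(\mu)$, for which we take the sums of an invariant function and a coboundary $f=g-g\circ T$ with $g$ bounded. Invariant functions are fixed by the averages. For the coboundary, Lemma~\ref{lem:local} gives
\[
\Big|\Ac{M}f(T^{\Omega(n)}x)\Big|\le\norm g_\infty\sum_y\frac{|\pi_M(y)-\pi_M(y-1)|}M\ll\frac{\norm g_\infty}{\sqrt{\kappa(M)}},
\]
so the $w$-averages tend to zero by Equation \eqref{eq:abel}.
\end{proof}

\section{Proof of Theorems \ref{thm:tri} and \ref{thm:di}}\label{sec:main}

The two theorems rest on three propositions. The first two supply the maximal inequalities and are proved in Sections~\ref{ss:S} and \ref{ss:C}.

\begin{prop}\label{prop:S}
If a weight $w$ satisfies \eqref{S}, then $\M_w$ is of weak type $(1,1)$.
\end{prop}

\begin{prop}\label{prop:C}
Let $w$ be a weight satisfying \eqref{C}.
\begin{enumerate}
\item If $w(n)\,n\log n$ is eventually monotone, then $\M_w$ is of weak type $(1,1)$.
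\item In general, $\M_{w'}$ is of weak type $(1,1)$ for some weight $w'$ comparable to $w$.
\end{enumerate}
\end{prop}

The third supplies the divergence, and is proved in Section~\ref{sec:sso}.

\begin{prop}\label{prop:bad}
Let $w$ be a weight.
\begin{enumerate}
\item If \eqref{C} fails, then $w$ is strong sweeping out.
\item If \eqref{S} fails, then some weight comparable to $w$ is strong sweeping out.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:tri} and \ref{thm:di}]
By Lemma~\ref{lem:inv}, comparable weights satisfy the same conditions. By Proposition~\ref{prop:reduce}, each weak type inequality above makes the corresponding weight good for $L^1$. Thus case (1) of Theorem~\ref{thm:tri} follows from Proposition~\ref{prop:S}, case (2) from Propositions~\ref{prop:C}(2) and \ref{prop:bad}(2), and case (3) from Proposition~\ref{prop:bad}(1). Theorem~\ref{thm:di} follows from Propositions~\ref{prop:C}(1) and \ref{prop:bad}(1).
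\end{proof}

\subsection{Proof of Proposition \ref{prop:S}}\label{ss:S}
We begin with a decomposition of Calder\'on--Zygmund type, which is used for all of our maximal inequalities. Fix a finitely supported $\varphi:\Z\to[0,\infty)$ and $\lambda>0$. Let $\Lambda$ be the union of all finite intervals on which the average of $\varphi$ exceeds $\lambda$. The letter $I$ will run over the maximal intervals contained in $\Lambda$, and $\varphi_I=\varphi\one_I$.

\begin{lemma}\label{lem:CZ}
We have $|\Lambda|\le2\lambda^{-p}\norm\varphi_p^p$ for $1\le p<\infty$, and $\norm{\varphi_I}_1\le2\lambda|I|$ for every $I$. There is an absolute constant $C_0$ such that, for all $x\in\Z$ and $k\in\N$,
\begin{equation}\label{eq:CZ}
K_k\varphi(x)\le C_0\lambda+\sum_{I:\,|I|^2>k}\one_I(x+k)K_k\varphi_I(x).
\end{equation}
\end{lemma}

\begin{proof}
The set $\Lambda$ is finite, and can be covered by some of its defining intervals $J$ with no point in more than two of them. H\"older's inequality gives $|J|\le\lambda^{-p}\sum_J\varphi^p$, whence the bound on $|\Lambda|$. On any interval that is not contained in $\Lambda$, the average of $\varphi$ is at most $\lambda$. Applying this to $I$ with one neighboring point added gives $\norm{\varphi_I}_1\le2\lambda|I|$.

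The kernel $K_k$ is symmetric and decreasing about $k$. It is therefore a non-negative combination, of total mass $O(1)$, of the uniform probability measures on intervals centered at $k$. If $x+k\notin\Lambda$, it follows that $K_k\varphi(x)\ll\lambda$. Suppose instead that $x+k\in I$. An interval containing $x+k$ either lies in $I$ or leaves $\Lambda$, so the average of $\varphi-\varphi_I$ on it is at most $\lambda$. Hence $K_k(\varphi-\varphi_I)(x)\ll\lambda$. Finally, if $|I|^2\le k$, then $K_k\varphi_I(x)\le k^{-1/2}\norm{\varphi_I}_1\le2\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:S}]
Let $S$ be the supremum in \eqref{S}. For $r\in\N$, let $Z_r$ be the union of $C_r(0)$ and the cells $C_r(m)$ with $m\in[r]$ and $\Delta_r(m)>1$. This is a union of at most $S+1$ cells, so the set $Z=\bigcup_I(I-Z_{|I|})$ has at most $2(S+1)|\Lambda|$ elements.

If $x\notin Z$ and $x+k\in I$, then $k\notin Z_{|I|}$. By \eqref{eq:CZ}, we have $\M_w\varphi\le C_0\lambda+G$ outside $Z$, where
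\[
G=\sum_I\ \sum_{k<|I|^2,\ k\notin Z_{|I|}}\frac{v_k}{V(k)}K_k\varphi_I.
\]
Since $v_k/V(k)\le\log(V(k)/V(k-1))$, the sum of $v_k/V(k)$ over $C_r(m)$ is at most $\Delta_r(m)$. Only cells with $m\in[r]$ and $\Delta_r(m)\le1$ occur in $G$, where $r=|I|$. Thus $\norm G_1\ll S\norm\varphi_1$, and
\[
\#\{\M_w\varphi>(C_0+1)\lambda\}\le|Z|+\norm G_1/\lambda\ll(S+1)\norm\varphi_1/\lambda.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:C}}\label{ss:C}
The next lemma adapts the maximal inequality of \cite{NS84,BJR90} to the kernels $K_k$. For a family $\cH$ of finite non-empty intervals in $\N$, let
\[
\M_\cH\varphi(x)=\sup_{H\in\cH}\frac1{|H|}\sum_{k\in H}K_k\varphi(x).
\]

\begin{lemma}\label{lem:cone}
Suppose there is a constant $B$ such that, for every $r\in\N$, the union $Z_r$ of all $H\in\cH$ with $|H|\le r$ and $\min H\le r^2$ is covered by $B$ cells $C_r(m)$. Then $\M_\cH$ is of weak type $(p,p)$ for every $1\le p<\infty$.
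\end{lemma}

\begin{proof}
The set $Z=\bigcup_I(I-Z_{|I|})$ has at most $2B|\Lambda|$ elements. Let $x\notin Z$ and $H\in\cH$, and sum \eqref{eq:CZ} over $k\in H$. An interval $I$ contributes only if $x+k\in I$ for some $k\in H$ with $k<|I|^2$. In that case $|I|<|H|$, since otherwise $H\subseteq Z_{|I|}$ and $x\in Z$. The contributing intervals are disjoint, meet $x+H$, and are shorter than $H$, so their total length is at most $3|H|$. By \eqref{eq:kernel}, each contributes at most $\sum_kK_k\varphi_I(x)\ll\norm{\varphi_I}_1\le2\lambda|I|$. Hence $\M_\cH\varphi\ll\lambda$ outside $Z$, and the bound on $|\Lambda|$ finishes the proof.
\end{proof}

Now assume \eqref{C}, and put $D=e^{2A}$. Call an interval $(a,b]$ with $0\le a<b$ \emph{steep} if $V(b)>DV(a)$. In particular, every interval $(0,b]$ is steep. Let $\cH$ be the family of steep intervals.

A steep interval $H$ with $|H|\le r$ and $\min H\le r^2$ lies in $C_r(m)\cup C_r(m+1)$ for some $0\le m<r$. Either $m=0$, or one of $\Delta_r(m)$ and $\Delta_r(m+1)$ exceeds $A$. So Lemma~\ref{lem:cone} applies with $B=3A+2$, and $\M_\cH$ is of weak type $(1,1)$. It will suffice to dominate $\M_w$, or $\M_{w'}$, by a multiple of $\M_\cH$. We fix $\varphi$ and $x$, and abbreviate
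\[
a_k=K_k\varphi(x),\qquad a^*=\M_\cH\varphi(x).
\]
Implied constants in the rest of this subsection may depend on $w$.

\begin{proof}[Proof of Proposition \ref{prop:C}(1)]
The sum of $1/(n\log n)$ over $B_k$ tends to $1$. The corresponding weighted mean of $w(n)\,n\log n$ over $B_k$ is eventually monotone in $k$. Hence $v_k\asymp g_k$ for a positive monotone sequence $(g_k)$. Fix $t\in\N$.

If $(g_k)$ is non-increasing, then $g\one_{[t]}$ is a non-negative combination of the indicators of the steep intervals $(0,s]$, $s\le t$. Therefore $\sum_{k\le t}g_ka_k\le a^*\sum_{k\le t}g_k\ll a^*V(t)$.

If $(g_k)$ is non-decreasing, let $h$ be the least integer with $V(t+h)>DV(t)$. Then $(h-1)g_t\ll V(t+h-1)\le DV(t)$ and $g_t\ll V(t)$, so $hg_t\ll V(t)$. Each interval $(s,t+h]$ with $0\le s<t$ is steep. With $g_0=0$, we obtain
\[
\sum_{k\le t}g_ka_k=\sum_{s=0}^{t-1}(g_{s+1}-g_s)\sum_{s<k\le t}a_k\le a^*\sum_{s=0}^{t-1}(g_{s+1}-g_s)(t-s+h)=a^*\Big(\sum_{k\le t}g_k+hg_t\Big),
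\]
which is again $O(a^*V(t))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:C}(2)]
We keep $w$ on the blocks where $V$ jumps, and spread the remaining mass evenly over steep intervals. Let
\[
\cJ=\{k\in\N:V(k)>DV(k-1)\},
\]
and note that $1\in\cJ$. Put $k_0=0$, and let $k_{j+1}$ be the least $k$ with $V(k)>DV(k_j)$. The intervals $H_j=(k_j,k_{j+1}]$ are steep. For $k\in H_j$, set $\tilde v_k=V(k_j)/|H_j|$. Since $D>2$, for $t\in H_j$ we have
\begin{equation}\label{eq:tilde}
\tilde v_t\le V(t-1)\qquad\text{and}\qquad\sum_{k\le t}\tilde v_k\le\sum_{i\le j}V(k_i)\le2V(t-1).
\end{equation}
Define $w'=w_1+w_2$, where
\[
w_1(n)=\sup\{w(m):m\ge n,\ \kappa(m)\in\cJ\},\qquad w_2(n)=\sup_{l\ge\kappa(n)}\frac{\tilde v_l}{|B_l|},
\]
and the supremum of the empty set is $0$. Then $w'$ is positive and non-increasing. Also $w_1\le w$, with equality on $B_k$ for $k\in\cJ$. For $l>k$ we have $\tilde v_l\le V(l-1)\le V(k)E_{l-1}/E_k$, and so
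\begin{equation}\label{eq:w2}
\frac{\tilde v_k}{|B_k|}\le w_2(n)\le\frac{\tilde v_k}{|B_k|}+2^{-k}\frac{V(k)}{E_k}\qquad(n\in B_k).
\end{equation}

We first check that $W'\asymp W$. Let $N\in B_t$ and $t\in H_j$. For $k\le t$, the last term of \eqref{eq:w2} has sum at most $2^{-k}W(N)$ over $B_k\cap[N]$, because $W(n)/n$ is non-increasing. Together with \eqref{eq:tilde}, this gives $W'(N)\le4W(N)$.

For the lower bound, we claim that $V'(k_j)\gg V(k_j)$. This is trivial for $j=0$. If $k_j\in\cJ$, then $V'(k_j)\ge v_{k_j}\ge V(k_j)/2$. In the remaining case,
\[
V(k_j)\le DV(k_j-1)\le D^2V(k_{j-1})=D^2\sum_{k\in H_{j-1}}\tilde v_k\le D^2V'(k_j).
\]
The claim gives $V(t-1)\le DV(k_j)\ll W'(N)$. If $t\notin\cJ$, then $W(N)\le DV(t-1)$. If $t\in\cJ$, then $W(N)-V(t-1)\le W'(N)$. Either way $W(N)\ll W'(N)$, so $w'$ is a weight comparable to $w$.

It remains to estimate $\M_{w'}$. If $k$ or $k+1$ belongs to $\cJ$, then $(k-1,k+1]$ is steep, so $a_k\le2a^*$; here we use $\sum_{B_k}w_1\le v_k$. If neither does, then on $B_k$ we have $w_1\le w(E_{k+1})\le DV(k)/E_{k+1}$, so $\sum_{B_k}w_1\le D2^{-k}V(k)$. In all cases $a_k\le ka^*$, as $(0,k]$ is steep. By \eqref{eq:w2},
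\[
v'_ka_k\le\tilde v_ka_k+2v_ka^*+(D+1)k2^{-k}V(k)a^*.
\]
Since $\tilde v$ is constant on each steep interval $H_i$, we have $\sum_{k\in H_i}\tilde v_ka_k\le V(k_i)a^*$. Summing over $k\le t$ and using \eqref{eq:tilde}, we conclude that $\sum_{k\le t}v_k'a_k\ll V(t)a^*\ll V'(t)a^*$.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:hardy} and \ref{cor:fast}}

\begin{proof}[Proof of Corollary \ref{cor:hardy}]
We may enlarge the Hardy field so that it contains $x$, the iterated logarithms, and a primitive $F$ of $w$ (see \cite{Bos81}). Then $w(x)\,x\log x$ is eventually monotone. The function $G(t)=F(e^{e^t})$ satisfies $G(k)\sim V(k)$. The limits
\[
\gamma_1=\lim_{t\to\infty}\frac{tG'(t)}{G(t)}=\lim_{t\to\infty}\frac{\log G(t)}{\log t},\qquad
\gamma_2=\lim_{t\to\infty}\frac{t\log t\,G'(t)}{G(t)}=\lim_{t\to\infty}\frac{\log G(t)}{\log\log t}
\]
exist in $[0,\infty]$, by the Hardy field property and l'H\^opital's rule. The two growth bounds in the statement say that $\gamma_1<\infty$ and $\gamma_2<\infty$, respectively.

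If $\gamma_1=\infty$, then $\Delta_r(m)\to\infty$ as $r\to\infty$ for each fixed $m$, and \eqref{C} fails. If $\gamma_1<\infty$, then $\Delta_r(m)$ is uniformly bounded, and \eqref{C} holds. In the latter case \eqref{S} is equivalent to $V(r^2+r)\ll V(r)$, and hence to $\gamma_2<\infty$. Now apply Theorems~\ref{thm:tri} and \ref{thm:di}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fast}]
Take $\max\{0,\theta\}<\beta<1$, and set $k_1=2$, $k_{j+1}=\lceil k_j^{1/\beta}\rceil$, and $N_j=E_{k_j}$. Consider the weight $w=\sum_jN_j^{-1/2}\one_{[N_j]}$. For $k_j\le k<k_{j+1}$ we have $E_k\le N_{j+1}^{1/2}$, so $V(k)\asymp N_j^{1/2}$. Thus $V$ is comparable to a step function with a bounded number of jumps in each interval $(r,r^2+r]$. By Lemma~\ref{lem:inv}, \eqref{S} holds, and $w$ is good for $L^1$. For $N_j\le N<N_{j+1}$ with $j$ large, we have $\log\log W(N)\ge k_j-1$ and $\log\log N\le2k_j^{1/\beta}$. This gives \eqref{eq:fast}.

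For the second assertion, it suffices to show that \eqref{C} rules out \eqref{eq:fast} for some $\theta<1$. Let $B=A+1$ and $r=s^B$, with $s$ a large integer. One of the ranges $s^i\le m<s^{i+1}$, $0\le i<B$, contains no $m$ with $\Delta_r(m)>A$. For that $i$, put $a=s^{B+i}$ and $b=s^{B+i+1}$. Since $W(N)\ll N$,
\[
\log V(b)\le\log V(a)+Ar\ll e^a.
\]
Hence $\log\log W(E_b)\le a+O(1)\le b^{1-1/(2B)}+O(1)$ for arbitrarily large $b$.
\end{proof}

\section{Proof of Proposition \ref{prop:bad} and Theorem \ref{thm:bms}}\label{sec:sso}

The sweeping out criteria of Jones and Wierdl \cite{JW94} and of Loyd and Mondal \cite[Section 6]{LM} concern averages that each concentrate on one short interval. We need to allow a bounded number of intervals in arbitrary position, and a random construction handles this. For $S\subseteq\Z$, write $C_r(S)=\bigcup_{m\in S}C_r(m)$.

\begin{lemma}\label{lem:sweep}
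Let $w$ be a weight and $(a_n)$ a sequence of non-negative integers. Suppose that for every $\varepsilon>0$ there is an $M\in\N$ with the following property. For every $Q\in\N$, there are $r\in\N$, integers $N_1<\dots<N_Q$, and sets $S_1,\dots,S_Q\subseteq\Z$ such that
\begin{enumerate}
\item each $S_i$ has at most $M$ elements, and no integer lies in more than $M$ of the sets;
\item for each $i$, the integers $n\le N_i$ with $a_n\in C_r(S_i)$ have total weight at least $(1-\varepsilon)W(N_i)$.
\end{enumerate}
Then $(a_n)$ has the strong sweeping out property for $w$-averages. If the hypothesis holds for $a_n=\kappa(n)$ with all $S_i\subseteq\{0,\dots,r\}$, then $\Omega(n)$ has this property as well.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1/3$ and $N_0\in\N$, and take $Q$ large. Let $S_i^+=S_i\cup(S_i+1)$. Each of these sets meets at most $4M^2$ of them. We can therefore select $Q'\ge(Q-N_0)/(4M^2)$ indices $i$ for which $N_i\ge N_0$ and the sets $S_i^+$ are pairwise disjoint. Choose $P$ so large that the selected sets remain disjoint modulo $P$.

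Form a random $P$-periodic set $F\subseteq\Z$ by including each residue class independently with probability $\varepsilon/3$. Call $q\in\Z$ \emph{successful} if $q+S_i^+\subseteq F$ for some selected $i$. By disjointness, a given $q$ is unsuccessful with probability at most $(1-(\varepsilon/3)^{2M})^{Q'}$, which is less than $\varepsilon/3$ when $Q$ is large. The expected sum of the densities of $F$ and of the unsuccessful integers is less than $\varepsilon$. Fix $F$ for which both densities are less than $\varepsilon$. If $q$ is successful and $qr\le j<(q+1)r$, then $j+C_r(S_i)\subseteq C_r(F)$ for some selected $i$.

Now take an aperiodic system, and a multiple $h$ of $Pr$ with $\varepsilon h>\max_{n\le N_Q}a_n$. Rokhlin's lemma (see \cite{HS01} for non-invertible maps) provides disjoint sets $Y_0,\dots,Y_{h-1}$, with $Y_j=T^{-1}Y_{j+1}$, whose union has measure greater than $1-\varepsilon$. Let $Y$ be the union of the $Y_j$ with $j\in C_r(F)$, so that $\mu(Y)<\varepsilon$. If $j<(1-\varepsilon)h$ and $\floor{j/r}$ is successful, then (2) gives
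\[
\sup_{N\ge N_0}\Aw\one_Y(T^{a_n}x)\ge1-\varepsilon\qquad(x\in Y_j).
\]
These levels have total measure at least $1-3\varepsilon$, and Lemma~\ref{lem:djr} proves the first assertion.

For the second, use Lemma~\ref{lem:HR} to choose an integer $L=L(\varepsilon)$ for which all $w$-averages of $\one_{D_L}$ are at most $\varepsilon$. If $n\notin D_L$ and $\kappa(n)\in C_r(S_i)$, then $\kappa(n)\le r^2+r$, so $|\Omega(n)-\kappa(n)|\le2Lr$. Hence the hypothesis holds for $\Omega(n)$, with $2\varepsilon$, $(4L+1)M$, and $S_i+[-2L,2L]$ in place of $\varepsilon$, $M$, and $S_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bad}]
(1) If \eqref{C} fails, then for all $\varepsilon$ and $Q$ there are $r$ and $m_1<\dots<m_Q$ in $[r]$ with $V(m_ir)<\varepsilon V((m_i+1)r)$. Apply Lemma~\ref{lem:sweep} to $\kappa(n)$, with $M=1$, $S_i=\{m_i\}$, and $N_i=E_{(m_i+1)r}$.

(2) Normalize so that $w(1)=1$. For $j\ge0$, let $n_j$ be the least $n$ with $W(n)\ge2^j$. Then $2^j\le W(n_j)<2^{j+1}$, and $(n_j)$ is strictly increasing. Put $w'(1)=1$, and on $(n_{j-1},n_j]$ let $w'$ be constant and equal to the mean of $w$ there. Then $w'$ is non-increasing and $W'(n_j)=W(n_j)$, so $w'$ is a weight comparable to $w$.

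Given $\varepsilon>0$, choose $M$ with $2^{1-M}<\varepsilon/2$. Then $W'(n_{j-M})<\frac\varepsilon2W'(n_j)$ for $j\ge M$. Within $(n_{i-1},n_i]$, the proportion of $n$ with $\kappa(n)\le\kappa(n_i)-2$ is at most $E_{\kappa(n_i)-2}/n_i$, which tends to zero. So for all large $j$, the integers $n\le n_j$ with
\begin{equation}\label{eq:run}
\kappa(n)\in\bigcup_{j-M<i\le j}\{\kappa(n_i)-1,\kappa(n_i)\}
\end{equation}
have total $w'$-weight at least $(1-\varepsilon)W'(n_j)$.

For $r\in\N$, call $m\in[r]$ \emph{marked} if $C_r(m)$ contains some $\kappa(n_j)$. Let $m_1<\dots<m_q$ be the marked indices. Across a run of consecutive unmarked cells, $V$ grows by a factor less than $2$. Consequently
\[
\sum_{m\in[r]}\min\{1,\Delta_r(m)\}\le2q+1,
\]
and the failure of \eqref{S} allows us to make $q$ as large as we wish.

Let $j_l$ be the least $j$ with $\kappa(n_j)\in C_r(m_l)$. These indices are strictly increasing, so $j_l\ge l-1$, and $j_{l-M+1}\le j_l-M+1$ for $l\ge M$. Since $\kappa(n_i)$ is non-decreasing in $i$, the set in \eqref{eq:run} with $j=j_l$ is contained in $C_r(S_l)$, where
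\[
S_l=\bigcup_{l-M<l'\le l}\{m_{l'}-1,m_{l'}\}\subseteq\{0,\dots,r\}.
\]
Each $S_l$ has at most $2M$ elements, and no integer lies in more than $2M$ of these sets. After discarding a number of initial indices $l$ that does not depend on $r$, we may apply Lemma~\ref{lem:sweep} to $w'$ and $\kappa(n)$, with $N_l=n_{j_l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bms}]
The function $a$ is eventually strictly increasing, and we may ignore finitely many terms of the sequence. The ratio $(F'/F)/(a'/a)$ lies in a Hardy field, so it has a limit, which is infinite by l'H\^opital's rule. Thus $G=F\circ a^{-1}$ satisfies $tG'(t)/G(t)\to\infty$. It follows that $G((m+1)r)/G(mr)\to\infty$ as $r\to\infty$ for each fixed $m\in\N$. Moreover $W(\floor y)\sim F(y)$.

Given $\varepsilon$ and $Q$, take $r$ large and put $N_m=\floor{a^{-1}((m+1)r)}$ for $m\in[Q]$. The integers $n\le N_m$ with $mr<a(n)\le(m+1)r$ then have total weight at least $(1-\varepsilon)W(N_m)$. Lemma~\ref{lem:sweep} applies with $M=2$ and $S_m=\{m-1,m\}$.
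\end{proof}

\section{Proof of Theorem \ref{thm:univ}}\label{sec:univ}

The idea is to copy longer and longer initial segments of $u$ into $(v_k)$. Each copy is dilated so much that the fluctuations of $\Omega(n)$ do not blur it.

Replacing $u(i)$ by $u(i)+2^{-i}$ does not affect the weak type of $\cN_u$. Indeed, it changes $U(n)$ by a bounded factor whenever $U(n)>0$, and $\psi\mapsto\sum_i2^{-i}\psi(\cdot+i)$ is bounded on $\ell^p$. After rescaling, we may thus assume that $u>0$ and $u(1)=1$.

By Lemma~\ref{lem:HR}, there is an $L\ge1$ such that, for every $k$, at least half of the integers $n\in B_k$ satisfy $|\Omega(n)-k|\le L\sqrt k$. We will choose multiples $R_2<R_3<\cdots$ of $4$. Put $b_1=0$, and for $J\ge2$ put $b_J=JR_J$ and $G_J=(R_J,b_J]$. Define
\[
v_k=\begin{cases}u(\lceil k/R_J\rceil)&\text{if }k\in G_J,\\1&\text{if $k$ lies in no }G_J,\end{cases}
\qquad w(n)=\frac{v_k}{|B_k|}\quad(n\in B_k).
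\]
Choose the $R_J$ in turn, each so large that
\begin{enumerate}
\item[(a)] $R_J>b_{J-1}^2$ and $L\sqrt{b_J}\le R_J/4$;
\item[(b)] $R_J/2\le V(R_J)\le2R_J$ and $V(R_J)\ge2V(b_{J-1})$;
\item[(c)] $|B_{k+1}|/|B_k|\ge\max_{i,i'\le J}u(i)/u(i')$ for all $k\ge R_J$.
\end{enumerate}
Condition (b) can be met because $v_k=1$ on $(b_{J-1},R_J]$. By (b) and (c), $w$ is a weight. Since $V(nR_J)=V(R_J)+R_J(U(n)-1)$, we have
\begin{equation}\label{eq:VU}
\tfrac12R_JU(n)\le V(nR_J)\le2R_JU(n)\qquad(n\in[J]).
\end{equation}
If $U(n)\asymp n$, it follows that $V(k)\asymp k$, and hence $W(N)\asymp\log\log N$.

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Suppose first that $w$ is good for $L^p$. By Lemma~\ref{lem:transfer}(2), the operator $\varphi\mapsto\sup_N\A^w_{n\in[N]}\varphi(\cdot+\Omega(n))$ is of weak type $(p,p)$. Fix $J$, write $R=R_J$, and for a finitely supported $\psi\ge0$ let $\varphi(y)=\psi(\lceil y/R\rceil)$. Take $q\in\Z$ and $2\le i\le J$, and let
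\[
x\in qR+(0,R/4],\qquad k\in(i-1)R+(R/4,R/2].
\]
By (a), at least half of the integers $n\in B_k$ satisfy $|\Omega(n)-k|\le R/4$. For these, $\varphi(x+\Omega(n))=\psi(q+i)$. So for $l\le J$ and $N=E_{lR}$, Equation \eqref{eq:VU} gives
\[
\Aw\varphi(x+\Omega(n))\ge\frac1{16\,U(l)}\sum_{2\le i\le l}u(i)\psi(q+i).
\]
Each $q$ accounts for $R/4$ values of $x$, and $\norm\varphi_p^p=R\norm\psi_p^p$. Hence the maximum over $l\le J$ of the right side is of weak type $(p,p)$, with a constant independent of $J$. The missing term $i=1$ contributes at most $\psi(q+1)$. Letting $J\to\infty$, we see that $\cN_u$ is of weak type $(p,p)$.

Conversely, suppose that $\cN_u$ is of weak type $(p,p)$. Testing on $\psi=\one_{\{0\}}$ shows that $u(n)>U(n)/2$ for only finitely many $n$. Thus $U(n)\ll U(n-1)$ for $n\ge2$. By Proposition~\ref{prop:reduce}, it is enough to show that $\M_w$ is of weak type $(p,p)$. Let
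\[
\cH=\{(b_J,t]:J\ge1,\ t>b_J\},\qquad\cS_J\varphi=\max_{t\in G_J}\frac1{V(t)}\sum_{R_J<k\le t}v_kK_k\varphi.
\]
We split the sum defining $\M_w$ into the intervals $G_J$ and the gaps between them, on which $v_k=1$. As $V(b_J)$ at least doubles with $J$, this gives
\[
\M_w\varphi\le\M_\cH\varphi+3\sup_J\cS_J\varphi.
\]
By (a), at most one $b_J$ lies in $(r,r^2]$ for any given $r$. Hence Lemma~\ref{lem:cone} applies to $\cH$ with $B=4$, and only $\sup_J\cS_J$ remains.

Consider a single $J$, and write $R=R_J$. We have $\sqrt k\le R$ for $k\in G_J$. Splitting the exponential in $K_k$ into two equal factors and using \eqref{eq:kernel}, we find for $2\le i\le J$ that
\[
\sum_{(i-1)R<k\le iR}K_k(y)\ll e^{-|y-iR|/(6R)}.
\]
Let $\tilde\varphi(x)=R^{-1}\sum_ye^{-|y|/(6R)}\varphi(x+y)$, so that $\norm{\tilde\varphi}_p\ll\norm\varphi_p$. If $t\in G_J$ and $n=\lceil t/R\rceil$, then $V(t)\gg RU(n-1)\gg RU(n)$ by \eqref{eq:VU}. Therefore
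\[
\cS_J\varphi(x)\ll\sup_n\frac1{U(n)}\sum_{i\le n}u(i)\tilde\varphi(x+iR).
\]
Applying the hypothesis on each residue class modulo $R$ shows that $\cS_J$ is of weak type $(p,p)$, uniformly in $J$.

To combine the different $J$, we return to Lemma~\ref{lem:CZ}. The set $Z=\bigcup_I(I-C_{|I|}(0))$ has at most $2|\Lambda|$ elements. For $x\notin Z$, an interval $I$ contributes to \eqref{eq:CZ} only if $|I|<k<|I|^2$. When $k\in G_J$, this forces $\sqrt{R_J}<|I|<b_J$. Let $\varphi^{(J)}$ be the sum of the $\varphi_I$ with $|I|$ in that range. The ranges are disjoint by (a), so the functions $\varphi^{(J)}\le\varphi$ have disjoint supports. Outside $Z$, we have $\cS_J\varphi\le C_0\lambda+\cS_J\varphi^{(J)}$ for every $J$. It follows that
\[
\#\Big\{\sup_J\cS_J\varphi>(C_0+1)\lambda\Big\}\ll|\Lambda|+\lambda^{-p}\sum_J\norm{\varphi^{(J)}}_p^p\ll\lambda^{-p}\norm\varphi_p^p.\qedhere
\]
\end{proof}

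\begin{proof}[Proof of Corollary \ref{cor:range}]
Given numbers $c_j\in[0,1]$, $j\in\N$, let $u(2^j)=1+c_j2^j$, and let $u(i)=1$ for all other $i$. Then $U(n)\asymp n$, and $\cN_u\psi$ is comparable to the sum of the one-sided Hardy--Littlewood maximal function of $\psi$ and $\sup_jc_j\psi(\cdot+2^j)$. The latter operator is of weak type $(p,p)$ if and only if $\#\{j:c_j>\lambda\}\ll\lambda^{-p}$. Necessity follows by testing on $\one_{\{0\}}$. Sufficiency follows from
\[
\#\Big\{x:\sup_jc_j\psi(x+2^j)>\lambda\Big\}\le\sum_y\#\{j:c_j\psi(y)>\lambda\}.
\]
Now apply Theorem~\ref{thm:univ}, first with $c_j=j^{-1/p_0}$, and then with $c_j=\min\{1,j^{-1/p_0}\log(j+1)\}$.
\end{proof}

\end{document}
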